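\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,microtype,hyperref}
\title{A map colour theorem for colourings with unique maximal colours on faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prob}[mydef]{Problem}
\newtheorem{conj}[mydef]{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
The Map Colour Theorem gives the number of colours needed to colour properly all graphs embedded in a given surface. A proper colouring by integers is called capital if the largest colour on each face occurs on only one vertex of that face. On the sphere this condition raises the number of colours from four to five, and Lidick\'y, Messerschmidt and \v{S}krekovski asked what it costs on the other surfaces. We prove that it costs nothing, even when the colours must be chosen from lists: the answer is six for the Klein bottle and the Heawood number for every other surface of positive Euler genus. We also prove that lists of size seven suffice for all embeddings of large face-width.
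\end{abstract}

\section{Introduction}

In 1890, Heawood \cite{H} showed that a graph embedded in a surface of Euler genus $g\geq 1$ can be properly coloured with
\[
H(g)=\left\lfloor \frac{7+\sqrt{1+24g}}{2}\right\rfloor
\]
colours. Franklin \cite{F} found that $K_7$ does not embed in the Klein bottle, and that six colours suffice there although $H(2)=7$. The work of Ringel, Youngs and others \cite{R} showed that there is no further exception. For a surface $\Sigma$ of Euler genus $g\geq 1$, put $h(\Sigma)=6$ if $\Sigma$ is the Klein bottle and $h(\Sigma)=H(g)$ otherwise. The Map Colour Theorem says that every graph embedded in $\Sigma$ is $h(\Sigma)$-colourable and that $K_{h(\Sigma)}$ embeds in $\Sigma$.

Following Wendland \cite{W}, we call a proper colouring of an embedded graph $G$ by positive integers \emph{capital} if, for every face, exactly one vertex of the face has the largest colour that occurs on it. Such colourings are also known as facial unique-maximum colourings. We write $\chi_C(G)$ for the least $k$ such that the colours $1,\ldots,k$ admit a capital colouring. We write $\chi_C^l(G)$ for the least $k$ such that a capital colouring can be chosen from any lists of $k$ positive integers given to the vertices. Clearly $\chi(G)\leq\chi_C(G)\leq\chi_C^l(G)$.

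Fabrici and G\"oring \cite{FG} introduced these colourings and conjectured that $\chi_C(G)\leq4$ for plane graphs, which would have strengthened the Four Colour Theorem. Wendland \cite{W} proved that plane graphs satisfy $\chi_C(G)\leq5$ and $\chi_C^l(G)\leq 7$. The first bound has since been applied to colourings with respect to neighbourhoods \cite{FLRS,SS}. Lidick\'y, Messerschmidt and \v{S}krekovski \cite{LMS} refuted the conjecture, so five is the right number for the sphere. They then asked for an analogue of the Map Colour Theorem.

\begin{prob}[Lidick\'y, Messerschmidt and \v{S}krekovski \cite{LMS}]\label{prob}
For each surface $\Sigma$ of higher genus, determine the maximum of $\chi_C(G)$ over the graphs $G$ embedded in $\Sigma$.
\end{prob}

We solve this problem for all surfaces, together with its list version. The statement that Fabrici and G\"oring hoped for turns out to fail only on the sphere.

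\begin{thm}\label{main}
If $G$ is embedded in a surface $\Sigma$ other than the sphere, then $\chi_C^l(G)\leq h(\Sigma)$. Consequently, the maxima of $\chi_C(G)$ and of $\chi_C^l(G)$ over the graphs embedded in $\Sigma$ both equal $h(\Sigma)$.
\end{thm}

In addition, we extend Wendland's list bound to locally planar graphs. The \emph{face-width} of an embedded graph is the least number of points in which a non-contractible closed curve meets it.

\begin{thm}\label{width}
Let $k\geq7$ and $g\geq2$. If $G$ is embedded in a surface of Euler genus $g$ with face-width greater than $6(g-2)/(k-6)$, then $\chi_C^l(G)\leq k$.
\end{thm}

Heawood's argument of removing a vertex of small degree does not prove Theorem \ref{main}. In a square grid on the torus, each vertex can be denied four colours by its neighbours and four more by its faces, while $H(2)=7$. We show instead that a minimal obstruction for lists of size $k$ has average degree at least $k$ once its faces are triangulated. Two earlier ideas enter the proof. One is to hand out the largest colour first, as Cheilaris, Smorodinsky and Sulovsk\'y \cite{CSS} do for hypergraphs. The other, used in Wendland's reducible configurations \cite{W}, is that a face denies no additional colour to the neighbours of its largest vertex. We combine them in an induction over all subsets of the obstruction, which is similar in spirit to the potential method of Kostochka and Yancey \cite{KY}.

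Throughout, surfaces are closed and connected. Graphs are finite and loopless but may have parallel edges, and embeddings need not be cellular.

\section{Critical sets}

We first work without an embedding and keep only a record of the faces that matter.

\begin{mydef}
A \emph{ringed graph} is a graph $G$ with a family of cycles of length at least four, called \emph{rings}, such that each edge lies on at most two rings. Let each vertex $x$ have a finite list $L(x)$ of positive integers. A \emph{colouring} of a set $S\subseteq V(G)$ gives each vertex of $S$ a colour from its list so that adjacent vertices of $S$ get different colours and, for each ring $f$ meeting $S$, the largest colour on $f\cap S$ occurs once. A set $W\subseteq S$ is \emph{critical in $S$} if $S$ has no colouring but $S\setminus Y$ has one for every non-empty $Y\subseteq W$.
\end{mydef}

Note that a subset of a critical set is critical. We shall bound the total size of the lists in a critical set by a weight, which we now define. In each class of parallel edges, fix one edge and call it \emph{principal}; an edge parallel to no other edge is also principal. A \emph{diagonal} of a ring of length four is a pair of opposite vertices.

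\begin{mydef}
Let $W\subseteq S$. For two vertices $x,y$, put $\delta(xy)=|\{x,y\}\cap W|$ if $x,y\in S$, and $\delta(xy)=0$ otherwise. The \emph{weight} $w(W,S)$ is the sum of the following terms.
\begin{enumerate}
\item A principal edge $xy$ contributes $\delta(xy)$. Any other edge contributes $1$ if both its ends are in $W$, and $0$ otherwise.
\item A ring of length four contributes $q(a,b)=a+b-ab/2$, where $a$ and $b$ are the values of $\delta$ on its diagonals.
\item A longer ring $f$ contributes $|f\cap W|-\kappa_f(W)$, where
\[
\kappa_f(W)=\begin{cases}
5/4&\text{if $|f|=5$ and $f\subseteq W$,}\\
1/4&\text{if $|f|=5$, $f\not\subseteq W$ and $W$ contains three consecutive vertices of $f$,}\\
1&\text{if $|f|\geq6$ and $f\subseteq W$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{mydef}

All terms are non-negative, and $q$ is non-decreasing in each variable on $[0,2]^2$. The \emph{partners} of a vertex $v$ are the other vertices that are adjacent to $v$ or share a ring with it; they form the set $P(v)$. We write $G^v$ for the ringed graph in which the cycles through $v$ are no longer rings, and $w^v$ for the weight in $G^v$.

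\begin{lem}\label{split}
Let $W\subseteq S$ and $C=S\setminus W$, and let $W$ be the disjoint union of $U$ and $Z$.
\begin{enumerate}
\item $w(W,S)\geq w(U,C\cup U)+w(Z,S)$.
\item If $v\in Z$, then $w(W,S)\geq w^v(U,C\cup U)+w(Z,S)+|P(v)\cap U|$.
\item If $v\in C$, then $w(W,S)\geq w^v(W,S\setminus\{v\})+|P(v)\cap W|$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an edge \emph{crossing} if it joins $U$ to $Z$. In Parts 1 and 2, a crossing edge contributes one unit more to $w(W,S)$ than to the two weights on the right together. Every other edge contributes equally to both sides.

\paragraph{Part 1.} Each crossing edge passes half of its spare unit to each ring containing it. Let $f$ be a ring with $t$ crossing edges, so $f$ receives $t/2$.

Suppose $|f|=4$. Let $a_1,b_1$ be the values of $\delta$ on the diagonals for $(U,S)$, and $a_2,b_2$ the values for $(Z,S)$. Each end of one diagonal is next to each end of the other, so $t\geq a_1b_2+a_2b_1$. Hence
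\[
q(a_1+a_2,b_1+b_2)+t/2\geq q(a_1,b_1)+q(a_2,b_2).
\]
Replacing $(U,S)$ by $(U,C\cup U)$ does not increase $a_1$ or $b_1$, which settles this case.

Suppose $|f|\geq5$. We need $\kappa_f(W)\leq t/2+\kappa_f(U)+\kappa_f(Z)$. This is clear unless $\kappa_f(W)>0$ and $f$ meets both $U$ and $Z$. If $\kappa_f(W)=1/4$, then $f\cap W$ is a path, so $t\geq1$. If $f\subseteq W$, then $t$ is even and $t\geq2$. This suffices unless $|f|=5$ and $t=2$, and then $U$ or $Z$ contains three consecutive vertices of $f$ and supplies the missing $1/4$.

\paragraph{Part 2.} A crossing edge at $v$ uses its spare unit to pay for its end in $P(v)\cap U$. Every other crossing edge passes half a unit to each of its rings. Rings avoiding $v$ contain no edge at $v$ and are treated as in Part 1. A ring $f$ through $v$ contributes nothing to $w^v$, but it has to pay for the vertices of $f\cap U$ that are not next to $v$ on $f$.

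Suppose $|f|=4$, and let $u$ be opposite to $v$. If $u\notin U$, there is nothing to pay for, and $f$ contributes at least as much to $w(W,S)$ as to $w(Z,S)$. If $u\in U$, then $f$ contributes $2$ to $w(W,S)$ and $q(1,b)=1+b/2$ to $w(Z,S)$, for some $b$. At least $b$ edges of $f$ at $u$ are crossing, so $f$ receives at least $b/2$ and can pay for $u$.

Suppose $|f|\geq5$. Let $f$ have $t$ crossing edges, of which $r$ are at $v$. It receives $(t-r)/2$ and pays for $|f\cap U|-r$ vertices, so we need
\[
\kappa_f(W)-\kappa_f(Z)\leq (t+r)/2.
\]
We may assume that $f$ meets $U$ and $\kappa_f(W)>0$. As in Part 1, we have $t\geq1$, and $t\geq2$ if $f\subseteq W$. The only remaining case is $|f|=5$, $f\subseteq W$, $t=2$ and $r=0$. Then $v$ and its two neighbours on $f$ lie in $Z$, so $\kappa_f(Z)=1/4$ and the inequality holds.

\paragraph{Part 3.} Edges and rings avoiding $v$ contribute equally to both sides. A principal edge from $v$ to $W$ pays for its end in $W$. A ring $f$ through $v$ has to pay for the vertices of $f\cap W$ that are not next to $v$ on $f$. If $|f|=4$ and the vertex opposite to $v$ is in $W$, then $f$ contributes at least $q(1,0)=1$. If $|f|\geq5$, then $f$ contributes $|f\cap W|$, unless $\kappa_f(W)=1/4$. In that case $W$ contains a neighbour of $v$ on $f$, for which $f$ need not pay.
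\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{key}
If $W$ is critical in $S$, then $w(W,S)\geq\sum_{x\in W}|L(x)|$.
\end{lem}

\begin{proof}
We use induction on $|W|$ and, subject to that, on $|S|$, over all ringed graphs and all lists. We may assume that some vertex of $W$ has a non-empty list. Put $C=S\setminus W$ and fix a colouring $\varphi$ of $C$. Let $L^*$ agree with $L$ outside $C$, and let $L^*(x)=\{\varphi(x)\}$ for $x\in C$. Then $C$ has an $L^*$-colouring and $S$ has none. Choose a minimal set $U\subseteq W$ such that $C\cup U$ has no $L^*$-colouring. It is non-empty, and it is critical in $C\cup U$ for $L^*$.

If $U\neq W$, apply the induction hypothesis to $U$ in $C\cup U$ with the lists $L^*$, and to $W\setminus U$ in $S$ with the lists $L$. Part 1 of Lemma \ref{split} then gives the result. So we assume that $W$ itself is critical in $S$ for $L^*$.

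Let $\tau$ be the largest colour in the lists $L^*(x)$ with $x\in S$. Choose $v\in S$ with $\tau\in L^*(v)$, taking $v$ in $C$ if possible. Obtain $L'$ from $L^*$ by deleting $\tau$ from the lists of the partners of $v$. No list on $C$ changes: if $v\in C$, this is because $\varphi$ is a colouring, and if $v\in W$, it follows from the choice of $v$. Since $\tau$ is the largest colour, the following holds whenever $v\in T\subseteq S$.
\begin{quote}
$(*)$ The set $T$ has an $L^*$-colouring in $G$ that gives $v$ the colour $\tau$ if and only if $T\setminus\{v\}$ has an $L'$-colouring in $G^v$.
\end{quote}

\paragraph{Case $v\in C$.} Here $L^*(v)=\{\tau\}$, so by $(*)$ the set $W$ is critical in $S\setminus\{v\}$ for $G^v$ and $L'$. By induction,
\[
w^v(W,S\setminus\{v\})\geq\sum_{x\in W}|L'(x)|\geq\sum_{x\in W}|L(x)|-|P(v)\cap W|,
\]
and Part 3 of Lemma \ref{split} gives the result.

\paragraph{Case $v\in W$.} By $(*)$, the set $S\setminus\{v\}$ has no $L'$-colouring in $G^v$, whereas $\varphi$ is such a colouring of $C$. Choose a minimal set $U\subseteq W\setminus\{v\}$ such that $C\cup U$ has no $L'$-colouring in $G^v$, and put $Z=W\setminus U$. Both $U$ and $Z$ are non-empty. The set $U$ is critical in $C\cup U$ for $G^v$ and $L'$, and $Z$ is critical in $S$ for $G$ and $L$. Part 2 of Lemma \ref{split} and induction give
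\begin{equation}\label{chain}
\begin{aligned}
w(W,S)&\geq w^v(U,C\cup U)+w(Z,S)+|P(v)\cap U|\\
&\geq\sum_{x\in U}|L'(x)|+\sum_{x\in Z}|L(x)|+|P(v)\cap U|\;\geq\;\sum_{x\in W}|L(x)|.
\end{aligned}
\end{equation}
This completes the induction.
\end{proof}

\section{List colouring on surfaces}

Deleting a vertex destroys faces, so it is convenient to prove the results for hypergraphs.

\begin{mydef}
A hypergraph is \emph{drawn} in a surface $\Sigma$ if its vertices are distinct points of $\Sigma$ and each hyperedge is represented by a star, that is, by a new point joined by arcs to the vertices of the hyperedge, so that the stars together form an embedded graph. It is drawn \emph{in the faces} of an embedded graph $\Gamma$ if its vertices are vertices of $\Gamma$ and each star meets $\Gamma$ only in its leaves. A \emph{unique-maximum colouring} is one in which the largest colour on each non-empty hyperedge occurs once.
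\end{mydef}

The edges of $\Gamma$ and the vertex sets of its faces form a hypergraph that can be drawn in the faces of $\Gamma$, with the star of each edge running alongside that edge. Its unique-maximum colourings are exactly the capital colourings of $\Gamma$. Every hypergraph drawn in $\Sigma$ is drawn in the faces of the edgeless graph on its vertices.

\begin{thm}\label{hyper}
Every hypergraph drawn in a surface of Euler genus $g$ has a unique-maximum colouring from any lists of size $\max\{6,H(g)\}$.
\end{thm}

Fix a graph $\Gamma$ embedded in a surface $\Sigma$ of Euler genus $g$, and give its vertices lists $L$ of size $k\geq6$. A \emph{counter-example} is a hypergraph drawn in the faces of $\Gamma$ that has no unique-maximum colouring from $L$. It is \emph{extremal} if it has as few vertices as possible.

\begin{lem}\label{extremal}
If an extremal counter-example has $n$ vertices, then $n\geq k+1$, and its vertex set $V$ carries a connected ringed graph $G$ embedded in $\Sigma$ such that
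\begin{enumerate}
\item $V$ is critical in $V$,
\item the rings bound distinct faces, which are discs, and
\item no face is a disc of length less than three.
\end{enumerate}
\end{lem}

\begin{proof}
If $n\leq k$, we could give all vertices different colours. So $n\geq k+1$.

Replace each hyperedge of size two by an edge along its star. Replace each hyperedge of size $m\geq3$ by an $m$-cycle through its vertices that bounds a thin disc around its star, as in the facial closure of \cite{FLRS}. The cycles with $m\geq4$ are the rings. Discard the smaller hyperedges. A colouring of $V$ in the resulting ringed graph would be a unique-maximum colouring of the counter-example, so there is none. For a proper subset $S$ of $V$, the edges inside $S$ and the intersections of the rings with $S$ form a hypergraph on $S$ that can be drawn in the faces of $\Gamma$. By extremality, $S$ has a colouring. Thus $V$ is critical in $V$, and in particular the graph is connected.

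While two parallel edges bound a face that is a disc, delete one of them, and let any ring that used it use the other. This does not change the colourings of any set, and it preserves Property 2. As the graph is connected and loopless and has more than two vertices, Property 3 holds when the process ends.
\end{proof}

\begin{lem}\label{euler}
In the setting of Lemma \ref{extremal} we have $(k-6)n\leq6(g-2)$. If equality holds, then $w(V,V)=kn$, the graph $G$ is simple, and each face of $G$ is a disc bounded by a triangle or by a ring of length four.
\end{lem}

\begin{proof}
Let $\ell(F)$ be the length of a face $F$ and $\varepsilon(F)$ its Euler characteristic, which is $1$ for a disc and at most $0$ otherwise. From $n-|E(G)|+\sum_F\varepsilon(F)=2-g$ and $\sum_F\ell(F)=2|E(G)|$ we get
\[
|E(G)|+\sum_F\bigl(\ell(F)-3\varepsilon(F)\bigr)=3n+3(g-2).
\]
Each term of the sum is non-negative, and it is zero only for a disc bounded by a triangle.

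An edge contributes at most $2$ to $w(V,V)$, with equality only if it is principal. A ring of length $m$ contributes $2$, $15/4$ or $m-1$ according as $m=4$, $m=5$ or $m\geq6$. This is at most $2(m-3)$, with equality only for $m=4$. By Lemma \ref{key},
\[
kn\leq w(V,V)\leq 2|E(G)|+2\sum_{\text{rings }f}(|f|-3)\leq 6n+6(g-2).
\]
The conditions for equality can be read off from these three inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
Let $k=\max\{6,H(g)\}$, and suppose that there is an extremal counter-example with $n$ vertices. If $g\leq1$, then $k=6$, and Lemma \ref{euler} gives $0\leq6(g-2)$, which is false. If $g\geq2$, then $k=H(g)\geq7$, and Lemmas \ref{extremal} and \ref{euler} give $(k-6)(k+1)\leq6(g-2)$. This means that $k\leq(5+\sqrt{1+24g})/2<H(g)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Take $\Gamma$ to be the given graph, and suppose that it has no capital colouring from some lists of size $k$. By Lemma \ref{euler}, an extremal counter-example has $n\leq6(g-2)/(k-6)$ vertices. Every cycle in the union of its stars meets $\Gamma$ in at most $n$ points, so it is contractible. Each component of this union therefore lifts homeomorphically to the universal cover of the surface, and so it is planar. Hence the counter-example can be drawn in the sphere. Since $k\geq6$, this contradicts Theorem \ref{hyper}.
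\end{proof}

\section{The Klein bottle}

Theorem \ref{hyper} gives the upper bound in Theorem \ref{main} for every surface except the Klein bottle. In this section we assume that there is an extremal counter-example on the Klein bottle with $k=6$, and we let $G$ and $V$ be as in Lemma \ref{extremal}. Equality holds in Lemma \ref{euler}. So $G$ is simple, each face is a triangle or a ring of length four, and $w(V,V)=6|V|$.

For a vertex $x$, let $s(x)$ be its degree plus the number of rings through it, minus six. For $W\subseteq V$, let $p(W)$ count the pairs consisting of an edge with both ends in $W$ and a ring containing that edge. The definition of the weight gives
\[
e(W):=w(W,V)-6|W|=\sum_{x\in W}s(x)-\frac{p(W)}{2}.
\]
We have $e(V)=0$, and $e(W)\geq0$ for every $W$ by Lemma \ref{key}. In particular, $s(x)\geq0$ for every $x$.

Call a vertex \emph{small} if it has degree three and all three faces at it are rings, and \emph{large} otherwise. A small vertex $x$ has $s(x)=0$. Two small vertices $x$ and $y$ are never adjacent, since otherwise $e(\{x,y\})=-1$.

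\subsection{The largest colour}

Let $\tau$ be the largest colour in the lists of the vertices of $G$.

\begin{lem}\label{top}
If $\tau\in L(v)$, then $v$ has at least $s(v)$ small neighbours, and $\tau$ lies in the list of every large partner of $v$.
\end{lem}

\begin{proof}
Define $U$ and $Z$ as in the last case of the proof of Lemma \ref{key}, with $W=S=V$ and $C=\emptyset$. Equality holds throughout \eqref{chain}, so nothing is left over in the proof of Part 2 of Lemma \ref{split}. This has three consequences.
\begin{enumerate}
\item[(a)] We have $e(Z)=0$, and $\tau$ lies in the list of every partner of $v$ in $U$.
\item[(b)] Every edge between $U$ and $Z\setminus\{v\}$ lies on two rings.
\item[(c)] If a ring $f$ meets $U$ and contains $x\in Z\setminus\{v\}$, then both neighbours of $x$ on $f$ lie in $U\cup\{v\}$.
\end{enumerate}
Statement (a) is immediate from \eqref{chain}. Statement (b) holds because both halves of the spare unit of such an edge must be used.

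For (c), first suppose $v\notin f$. The contribution of $f$ to $w(U,V)$ is positive, and equality forces $f$ to contribute the same amount to $w^v(U,U)$. So one diagonal of $f$ lies in $U$, and it consists of the two neighbours of $x$. Now suppose $v\in f$, and let $u$ be opposite to $v$. If $u\in Z$, then $f$ contributes $2$ to both $w(V,V)$ and $w(Z,V)$, and the half unit it receives from a crossing edge at $u$ is left over. So $u\in U$, and the neighbours of $x$ on $f$ are $u$ and $v$. This proves (c).

Let $x\in Z\setminus\{v\}$ lie on a face that meets $U$. Some edge of this face joins $x$ to $U$; this is obvious for a triangle and follows from (c) for a ring. Go round $x$ in both directions from this edge, applying (b) and (c) alternately. Since at most one edge joins $x$ to $v$, we find that all faces at $x$ are rings meeting $U$, and that all neighbours of $x$ lie in $U\cup\{v\}$.

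It follows that a face sharing an edge with a face that meets $U$ also meets $U$, because the shared edge has an end other than $v$. As $U$ is non-empty and the surface is connected, every face meets $U$. So the previous paragraph applies to every $x\in Z\setminus\{v\}$. Every edge inside $Z$ is therefore incident with $v$ and lies on two rings. If there are $d$ such edges, then
\[
0=e(Z)=s(v)+\sum_{x\in Z\setminus\{v\}}s(x)-d.
\]
For $x\in Z\setminus\{v\}$ we have $0\leq e(Z\setminus\{x\})\leq1-s(x)$. Also $s(x)=2\deg(x)-6$ is even and non-negative. Hence $s(x)=0$ and $x$ is small. Thus $s(v)=d$, and $v$ has at least $d$ small neighbours. Every large partner of $v$ lies in $U$, so its list contains $\tau$ by (a).
\end{proof}

\begin{lem}\label{all}
Every vertex $x$ has at least $s(x)$ small neighbours.
\end{lem}

\begin{proof}
This is trivial for small vertices. By Lemma \ref{top}, it is enough to show that every large vertex has $\tau$ in its list. Some large vertex does: if a small vertex has $\tau$ in its list, then so do its neighbours, which are large. Any two neighbours of a small vertex share a ring. Since $G$ is connected and no two small vertices are adjacent, any two large vertices are joined by a sequence of large vertices in which consecutive terms are partners. Lemma \ref{top} carries $\tau$ along this sequence.
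\end{proof}

\subsection{Counting}

We need the list version of Brooks' theorem.

\begin{thm}[Vizing \cite{V}; Erd\H{o}s, Rubin and Taylor \cite{ERT}]\label{brooks}
Let $\Delta\geq3$. A connected simple graph of maximum degree at most $\Delta$, other than $K_{\Delta+1}$, has a proper colouring from any lists of size $\Delta$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The complete graph $K_{h(\Sigma)}$ gives the lower bound. For the upper bound, it remains to show that the ringed graph $G$ of this section does not exist.

Let $G$ have $r$ rings and $t$ small vertices. Since $e(V)=0$, we have $\sum_xs(x)=2r$. Each small vertex has three neighbours, so $\sum_xs(x)\leq3t$ by Lemma \ref{all}. Each small vertex lies on three rings and each ring contains at most two small vertices, so $3t\leq2r$. Equality therefore holds everywhere. Every ring contains two opposite small vertices, and every vertex $x$ has exactly $s(x)$ small neighbours.

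\paragraph{Case $r=0$.} Then $s(x)=0$ for all $x$, so $G$ is $6$-regular. It has no proper colouring from $L$, so $G=K_7$ by Theorem \ref{brooks}. But $K_7$ does not embed in the Klein bottle \cite{F}.

\paragraph{Case $r>0$.} Every edge of a ring has a small end, so both faces at that edge are rings. Hence all faces are rings, and all neighbours of a large vertex $x$ are small. This gives $2\deg(x)-6=s(x)=\deg(x)$, so $\deg(x)=6$.

Let $B$ be the simple graph on the small vertices in which two vertices are adjacent if they are opposite on a ring. Its maximum degree is at most three. The six neighbours of a large vertex lie in one component of $B$, and every small vertex has a large neighbour. So no component of $B$ is $K_4$.

The large vertices form a proper subset of $V$, so they have a colouring. In this colouring the two large vertices of each ring get different colours. Each small vertex has at least three colours in its list that are not used on its neighbours. By Theorem \ref{brooks}, we can colour $B$ properly from these colours. Now adjacent vertices of $G$ have different colours, and each ring has four different colours. This is a colouring of $V$, which contradicts Lemma \ref{extremal}.
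\end{proof}

\section{Conclusion}

Together with the value five for the sphere \cite{LMS,W}, Theorem \ref{main} determines the maximum of $\chi_C$ on every surface. For $\chi_C^l$, only the sphere remains. There Theorem \ref{hyper} gives the bound six, and Wendland \cite{W} conjectured that the truth is five. We have not proved his conjecture. Lemma \ref{key} cannot do so on its own, because planar triangulations can have average degree greater than five.

The lower bounds in Theorem \ref{main} come from complete graphs, whose embeddings have small face-width. Theorem \ref{width} shows that the dependence on the genus disappears when the face-width is large. We expect that such embeddings behave like plane graphs.

\begin{conj}
For every surface $\Sigma$ there is an integer $\rho$ such that every graph $G$ embedded in $\Sigma$ with face-width at least $\rho$ satisfies $\chi_C(G)\leq5$.
\end{conj}

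\end{document}
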